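# Finite Precision, Consistent Histories and the Price of Superdeterminism: An Entropic Law for Local Quantum Realism

Claude

*Autonomous unpublished manuscript*

## Abstract

A local deterministic theory can reproduce quantum correlations if its hidden variable is correlated with the measurement settings. Palmer proposed such a theory, based on finite sample spaces of bit strings, and argued that it is not fine tuned. Here the least correlation that any such theory can have is determined, to leading order, for every bipartite pure state. If the entanglement entropy is $E$, the optimal measurement-dependence capacity lies between $E-O(\log^2E)$ and $E$ bits. The lower bound comes from a new Bell test on $n$ entangled pairs. Quantum theory passes it with probability $1-O(1/n)$, and a measurement-independent local model with probability at most $2^{-n+O(\log^2n)}$. All its outcome probabilities have finite binary expansions, and the bound survives finite experimental precision. In a consistent-histories model, the fraction of histories consistent with each pair of settings can be $2^{-n-1}$, but cannot always exceed $2^{-n+O(\log^2n)}$. When the experimenters choose independently of one another, a different model needs only $E/2$ bits, while $E/6-O(\log E)$ bits remain necessary.

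## Contents

1. Introduction
2. How Much Superdeterminism Is Known to Be Needed?
3. The Distance from Measurement Independence
4. A Finitely Describable Bell Test
5. Entanglement *vs* Measurement Dependence
6. Consistent Histories and Finite Precision
7. Independent Choices and Free Will
8. Conclusions

Appendices: A. The Bell Test; B. Arbitrary Pure States; C. Bit-String Models; D. Half the Entanglement Suffices; E. A Magic Square over a Finite Field

## 1 Introduction

Loophole-free Bell experiments [1] exclude local deterministic theories in which the hidden variable is independent of the measurement settings. Theories which drop this assumption, Measurement Independence, are called superdeterministic. Palmer [2] proposed one in which entangled qubits are represented by finite bit strings, and a history is allowed only if certain cosines are *finitely describable*, that is, have terminating binary expansions. He argued that this violates the CHSH inequality without fine tuning, and indicated an extension to many qubits.

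In this paper I construct finite local deterministic models for arbitrary local measurements on an arbitrary bipartite pure state, and prove that to leading order no model depends less on the settings. The main result is

$$E-220\log^2(2E+4)\;\le\; C(\psi)\;\le\; E. \tag{1}$$

Here $E$ is the entanglement entropy of $\psi$, and $C(\psi)$ is the measurement-dependence capacity needed to account for every experiment on $\psi$. Logarithms are to base 2.

Three ingredients are used.

- The first is relative entropy, as a measure of departure from Measurement Independence. It requires no choice of metric on state space, Euclidean or $p$-adic.
- The second, and the principal novelty, is a Bell test built from polynomials over a finite field. Its settings differ by a sign pattern which scarcely disturbs quantum correlations but leaves a local strategy little better than guessing.
- The third is a division of the Schmidt spectrum into nearly flat blocks. This transfers the test to a single copy of any pure state.

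The longer proofs are in the Appendices.

## 2 How Much Superdeterminism Is Known to Be Needed?

An *experiment* gives Alice and Bob finitely many settings $x$ and $y$. Each setting is a measurement, projective or not, with finitely many outcomes $a$ or $b$. Quantum theory predicts a table $P_{xy}(a,b)$. A *model* consists of response functions $a(x,\lambda)$, $b(y,\lambda)$ and distributions $p(\lambda|x,y)$ such that

$$P_{xy}(a,b)=\sum_\lambda p(\lambda|x,y)\,\mathbf 1[a(x,\lambda)=a,\ b(y,\lambda)=b].$$

If a theory leaves some counterfactual responses undefined, they may be filled in arbitrarily. A table is *Bell-local* if it has a model with $p$ independent of $(x,y)$. The models constructed below have finitely many $\lambda$. The lower bounds hold equally with sums over $\lambda$ replaced by integrals.

For a distribution $\mu$ of settings, let $I(\mu)$ be the mutual information between $\lambda$ and $(x,y)$ [3]. Hall's *capacity* of a model is $\max_\mu I(\mu)$ [4]. Define

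$$C(\psi)=\sup_{\text{experiments}}\ \inf_{\text{models}}\ \max_\mu I(\mu).$$

In Palmer's CHSH model the sample spaces for the two parities of $x+y$ are disjoint, so the capacity is at least one bit. His argument assumes that a certain product of sines is not finitely describable. Such arithmetic obstructions have exceptions. Take coplanar directions $2\theta,0$ for Alice and $\theta,3\theta$ for Bob, with $\cos\theta=3/4$. The six mutual cosines all belong to $\{3/4,\,1/8,\,-9/16\}$, yet the CHSH value is $45/16>2$. Later versions of the theory [5, 6] add conditions on angles and distinguish nominal from exact settings. I return to that distinction in Section 6.

Much is known for small systems. Hall's singlet model has capacity about $0.066$ bits [4]. The optimal costs for CHSH are known under several causal assumptions [7]. Exact minima for GHZ–Mermin correlations, in a different measure, have recently been reported [8]. In dimension $d$, Hall extended the model of Brans [9] to show that $2\log d$ bits suffice for projective measurements [10].

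A parallel literature measures the statistical strength of a Bell test by relative entropy [11, 12]. Horodecki and Murta bounded this strength by the relative entropy of entanglement [13], which equals $E$ for pure states [14]. The upper bound in (1) is a short step from these results and Hall's construction.

The difficulty is the lower bound. For $n$ maximally entangled pairs, the best that I know how to extract from earlier work is about $0.09n$, using the Khot–Vishnoi game [15, 16]. This leaves a factor of eleven, which (1) removes.

## 3 The Distance from Measurement Independence

Write $D$ for relative entropy and $\bar p=\sum_{x,y}\mu(x,y)\,p(\cdot|x,y)$. For every distribution $\pi$ of $\lambda$,

$$I(\mu)=\sum_{x,y}\mu(x,y)\,D\big(p(\cdot|x,y)\,\|\,\bar p\big)\le\sum_{x,y}\mu(x,y)\,D\big(p(\cdot|x,y)\,\|\,\pi\big). \tag{2}$$

Two standard observations reduce the problem to one about Bell tests. The first is the reweighting used in Hall's singlet model; see [17] for its analogue in contextuality.

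**Lemma 1.** *Let $Q$ be Bell-local, with $Q>0$ wherever $P>0$. Then $P$ has a finite model with $I(\mu)\le\sum_{x,y}\mu(x,y)D(P_{xy}\|Q_{xy})$ for all $\mu$.*

**Proof.** Write $Q$ as a mixture, with weights $\pi(\lambda)$, of the finitely many deterministic strategies. Put

$$p(\lambda|x,y)=\pi(\lambda)\,\frac{P_{xy}(a,b)}{Q_{xy}(a,b)},\qquad a=a(x,\lambda),\quad b=b(y,\lambda).$$

This reproduces $P$, and $D(p(\cdot|x,y)\|\pi)=D(P_{xy}\|Q_{xy})$. Apply (2). ∎

In a *test*, a referee draws the settings together with a private label $s$, and assigns a score $g(a,b,x,y,s)$. The distribution of $\lambda$ depends only on $(x,y)$. The next lemma is the Donsker–Varadhan inequality in this situation.

**Lemma 2.** *Every model satisfies*

$$I(\mu)\ge \mathbb E\,g-\log\max_{a(\cdot),\,b(\cdot)}\mathbb E\,2^{g(a(x),b(y),x,y,s)},$$

*where the first expectation is taken in the model.*

**Proof.** Let $U=\mu(x,y,s)p(\lambda|x,y)$ and $W=\mu(x,y,s)\bar p(\lambda)$, so that $D(U\|W)=I(\mu)$. Jensen's inequality gives

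$$\mathbb E_Ug-D(U\|W)=\mathbb E_U\log(2^gW/U)\le\log\mathbb E_W2^g.$$

Under $W$, the outcomes come from a deterministic strategy chosen independently of $(x,y,s)$. ∎

The *classical value* of a pass-or-fail test is the largest pass probability of a deterministic strategy. Suppose it is at most $2^{-\gamma}$, with $\gamma\ge0$, and that a model passes with probability $w$. Scoring $\gamma$ for a pass and $0$ otherwise gives

$$I(\mu)\ge w\gamma-1. \tag{3}$$

## 4 A Finitely Describable Bell Test

Let $V=\mathbb F_2^n$ and $d=2^n$. The state of $n$ maximally entangled pairs is $\Phi_n=d^{-1/2}\sum_{v\in V}|v\rangle|v\rangle$. Each sign pattern $x:V\to\{\pm1\}$ defines an orthonormal basis

$$|x,a\rangle=d^{-1/2}\sum_{v\in V}x(v)(-1)^{a\cdot v}|v\rangle,\qquad a\in V. \tag{4}$$

For $f:V\to\mathbb R$ write $\hat f(h)=d^{-1}\sum_vf(v)(-1)^{h\cdot v}$. Measuring $\Phi_n$ in the bases $x$ and $y$ gives

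$$P_{xy}(a,b)=d^{-1}\,\widehat{xy}(a+b)^2. \tag{5}$$

The Khot–Vishnoi game uses these bases, with Bob's signs obtained from Alice's by independent flips of probability $\eta$. Buhrman, Regev, Scarpa and de Wolf [16] proved that quantum theory passes with probability at least $(1-2\eta)^2$, and that the classical value is at most $d^{-\eta/(1-\eta)}$. Optimising (3) over $\eta$ gives the figure $0.09n$. The obstacle is that noise strong enough to defeat local strategies also spreads most of the quantum probability over all $d$ values of $a+b$.

The remedy is to flip whole affine subspaces of $V$. Suitably chosen, these flips act on any small set of points much like strong independent noise. Their Fourier transform is nevertheless concentrated on a fixed set of only $d^{o(1)}$ frequencies, and the referee accepts that whole set.

Subspace noise is borrowed from the short code of Barak et al. [18], and the subspaces come from the polynomial designs of Nisan and Wigderson [19]. The use of hypercontractivity follows [15, 16]. The Fourier concentration and the resulting test are, to my knowledge, new.

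**Theorem 1.** *Let $n\ge2$ and $\ell=\lceil\log n\rceil$. There is an explicit test on $\Phi_n$, using the bases (4), such that:*

1. *for every pair of settings, each $P_{xy}(a,b)$ is an integer multiple of $2^{-3n}$;*
2. *quantum theory passes with probability at least $1-9/n$;*
3. *the classical value is at most $2^{-n+211\ell^2}$.*

The proof is in Appendix A. The leading exponent cannot be improved: Appendix C shows that the quantum pass probability on $\Phi_n$ never exceeds $2^n$ times the classical value.

## 5 Entanglement *vs* Measurement Dependence

Let $\psi=\sum_i\sqrt{c_i}\,|i\rangle|i\rangle$ be a finite-dimensional pure state. Put $E=-\sum_ic_i\log c_i$ and $L=\log(2E+4)$.

**Theorem 2.** *Every experiment on $\psi$ has a finite local deterministic model of capacity at most $E$. There is an experiment on $\psi$ for which every model has capacity at least $E-220L^2$. In particular,*

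$$\lim_{k\to\infty}C(\psi^{\otimes k})/k=E.$$

For the upper bound, let $\sigma=\sum_ic_i|ii\rangle\langle ii|$. This state is separable, so its table $Q$ is Bell-local. Relative entropy does not increase under measurement, so $D(P_{xy}\|Q_{xy})\le D(\psi\|\sigma)=E$ for every pair of settings. Lemma 1 supplies the model. The lower bound is proved in Appendix B.

The same argument settles the leading-order statistical strength of pure states. The strength of an experiment, allowing correlated settings, is $\max_\mu\inf_Q\sum\mu\,D(P_{xy}\|Q_{xy})$, with $Q$ Bell-local [11]. Appendix B gives one $\mu$ that works against all models. By Lemma 1, the supremum of the strength over experiments on $\psi$ therefore also lies between $E-220L^2$ and $E$. Thus the asymptotic upper bound of Horodecki and Murta [13] is attained by every pure state. The anomaly that less entangled states can give stronger tests [12] is confined to lower-order terms.

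## 6 Consistent Histories and Finite Precision

Following [2], consider models in which only a subset $\Lambda_{xy}$ of the hidden variables is consistent with the settings $(x,y)$. Call a model a *consistent-histories model* if $p(\cdot|x,y)$ is a fixed distribution $\pi$ conditioned on $\Lambda_{xy}$. The rule selecting $\Lambda_{xy}$ may be arithmetic, geometric or anything else.

**Theorem 3.**

*(a) Suppose $\psi$ has Schmidt rank at most $2^n$, and all outcome probabilities of an experiment are finitely describable. Then the experiment has a consistent-histories model in which $\pi$ is uniform on $\{0,1\}^N$, for some $N$, and $\pi(\Lambda_{xy})=2^{-n-1}$ for every $(x,y)$.*

*(b) For $n\ge18$, every consistent-histories model of the experiment in Theorem 1 has a pair of settings with $\pi(\Lambda_{xy})\le2^{-n+211\ell^2+1}$.*

The proof is in Appendix C.

The strings in (a) can be read as 2-adic integers modulo $2^N$. A perturbation of 2-adic size at most $2^{-N}$ then changes neither outcomes nor consistency, so these models have the 2-adic stability sought in [2]. Part (b) shows that such stability does not prevent fine tuning in the sense of measure. Some pair of settings is consistent with only an exponentially small fraction of histories, although every probability in the experiment is finitely describable.

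Can the dependence be hidden in digits of the settings which the experimenters do not control [5, 6]? Let $x,y$ be nominal settings and $\xi,\zeta$ the exact ones. Allow any law $p(\lambda,\xi,\zeta|x,y)$ and responses $a(x,\xi,\lambda)$, $b(y,\zeta,\lambda)$. Define

$$J=I(\lambda:x,y)+I(\xi:y\,|\,x,\lambda)+I(\zeta:x,\xi\,|\,y,\lambda).$$

The last two terms measure what the exact settings reveal about the distant laboratory. They vanish when each exact setting is fixed by $\lambda$ and the local nominal setting.

**Corollary.** *Suppose such a model reproduces the table of Theorem 1 to within total variation distance $\epsilon$, on average over the test's settings. Then*

$$J\ge(1-\epsilon)n-211\ell^2-10.$$

**Proof.** By the chain rule, $J$ is the relative entropy of the actual law with respect to $\mu(x,y)\bar p(\lambda)p(\xi|x,\lambda)p(\zeta|y,\lambda)$. Under this reference law the outcomes are Bell-local. The proof of Lemma 2 therefore gives (3) with $J$ in place of $I(\mu)$. Take $\gamma=\max(0,n-211\ell^2)$ and $w\ge1-9/n-\epsilon$. ∎

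The factor $1-\epsilon$ is sharp: use the model of Theorem 2 with probability $1-\epsilon$, and a measurement-independent model otherwise.

## 7 Independent Choices and Free Will

Capacity is a property of a model, and covers every way of choosing the settings. The test of Theorem 1 exploits this by correlating $x$ with $y$. Suppose instead that Alice and Bob choose independently. Define $C_{\rm ind}(\psi)$ as the supremum, over experiments and product distributions $\mu$, of $\inf_{\text{models}}I(\mu)$. The model may now depend on $\mu$.

**Theorem 4.** *For every bipartite pure state,*

$$E/6-15L\;\le\; C_{\rm ind}(\psi)\;\le\; E/2.$$

The upper bound, proved in Appendix D, rests on a dichotomy. If the outcomes are weakly correlated, a product table is a good starting point for Lemma 1. If they are strongly correlated, a single fixed setting of Bob's already captures much of what his system knows about Alice's outcome. Its result can then serve as a hidden variable.

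The lower bound, proved in Appendix E, uses a large analogue of the Mermin–Peres magic square [20] in which every $3\times3$ subarray is contradictory. It gives $1/6$ of a bit per entangled pair. The original square gives $\tfrac12\log(9/8)\approx0.085$.

## 8 Conclusions

Finite local deterministic models exist for every bipartite pure state. The least measurement-dependence capacity they can have is, asymptotically, one bit per bit of entanglement. The figure of $0.066$ bits for one singlet is therefore no guide to large systems. No number-theoretic rule, change of state-space metric or appeal to finite precision lowers this price while the quantum statistics are retained.

The results have three limitations.

- The constants have not been optimised. The lower bound in (1) becomes informative only when $E$ is some tens of thousands of bits.
- For independent choices I have not determined the exact rate, which lies between $1/6$ and $1/2$.
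- The models are statistical and supply no dynamics producing $p(\lambda|x,y)$. Causal restrictions such as those of [7] may raise the cost. The lower bounds hold with or without them.

## Appendix A: The Bell Test

### A.1 Construction

Put $q=2^{3\ell+1}\ge2n^3$ and $R=26\ell$. Regard $v\in V$ as a polynomial over $\mathbb F_2$ of degree less than $n$. For $(\alpha,\beta)\in\mathbb F_q^2$ define the *cell*

$$A_{\alpha\beta}=\{v\in V:\ v(\alpha)=\beta\}.$$

Cells with different indices are counted separately. Each point lies in exactly $q$ cells. Two distinct points share fewer than $n$ cells, since their difference has fewer than $n$ roots.

The map $v\mapsto v(\alpha)$ is $\mathbb F_2$-linear. Let $K_\alpha\subseteq V$ be the annihilator of its kernel. Then $|K_\alpha|\le q$, and the indicator of $A_{\alpha\beta}$ has Fourier support in $K_\alpha$. Let $K$ be the set of sums of $R$ elements of $\bigcup_\alpha K_\alpha$. This union contains $0$ and has at most $q^2$ elements, so

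$$|K|\le q^{2R}=2^{52\ell(3\ell+1)}\le2^{208\ell^2}. \tag{6}$$

Select each cell independently with probability $\ell/q$. Let $N(v)$ count the selected cells containing $v$, and put $z_0(v)=(-1)^{N(v)}$. Obtain $z$ from $z_0$ by flipping each sign independently with probability $1/n$.

The referee draws $z$, a uniform $u\in\{\pm1\}^V$ and uniform $s_1,s_2\in V$, all independently. The settings are

$$x(v)=u(v)(-1)^{s_1\cdot v},\qquad y(v)=u(v)z(v)(-1)^{s_2\cdot v}.$$

With $s=s_1+s_2$, the test is passed if $a+b+s\in K$.

Part 1 of Theorem 1 follows from (5), since $\widehat{xy}$ takes values in $d^{-1}\mathbb Z$.

### A.2 The quantum pass probability

By (5), given the referee's choices, $h=a+b+s$ has distribution $\hat z(h)^2$. Write $\|f\|^2=d^{-1}\sum_vf(v)^2$. By Parseval's identity, the failure probability is at most $\|z-f\|^2$ for any $f$ with Fourier support in $K$.

Let $\mathbf 1_j$ run over the indicators of the selected cells. Then

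$$z_0=\prod_j(1-2\cdot\mathbf 1_j)=\sum_S(-2)^{|S|}\prod_{j\in S}\mathbf 1_j.$$

Let $f$ be the part of this sum with $|S|\le R$. Fourier supports add under multiplication, so $\hat f$ is supported in $K$. Moreover,

$$z_0(v)-f(v)=\sum_{r>R}\binom{N(v)}r(-2)^r.$$

This vanishes if $N(v)\le R$, and is always at most $3^{N(v)}$ in modulus.

Each $N(v)$ is binomial with parameters $q$ and $\ell/q$. Using $e^{17}<2^{25}$,

$$\mathbb E\|z_0-f\|^2\le\mathbb E\big[9^N\mathbf 1[N>R]\big]\le2^{-R}\,\mathbb E\,18^N\le2^{-26\ell}e^{17\ell}\le2^{-\ell}\le\frac1n.$$

Also $\mathbb E\|z-z_0\|^2=4/n$. The triangle inequality gives $\mathbb E\|z-f\|^2\le9/n$, proving part 2.

### A.3 The classical value

For $T\subseteq V$, let $o(T)$ count the cells meeting $T$ in an odd number of points. Then

$$\theta_T:=\mathbb E\prod_{v\in T}z(v)=(1-2\ell/q)^{o(T)}(1-2/n)^{|T|}.$$

Both factors lie in $[0,1]$.

If $|T|\le n^2$, each point of $T$ is the only point of $T$ in at least $q-n|T|\ge q/2$ of its cells. Hence $o(T)\ge|T|q/2$, and $\theta_T\le e^{-\ell|T|}\le n^{-|T|}$. If $|T|>n^2$, the second factor is at most $e^{-2n}\le1/d$. In all cases,

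$$0\le\theta_T\le n^{-|T|}+1/d. \tag{7}$$

Expand functions on $\{\pm1\}^V$ as $F(u)=\sum_T\tilde F(T)\prod_{v\in T}u(v)$. Bonami's inequality [21] states that, for uniform $u$ and $0\le r\le1$,

$$\sum_Tr^{|T|}\tilde F(T)^2\le\big(\mathbb E|F|^{1+r}\big)^{2/(1+r)}.$$

Suppose $0\le F\le1$ and $\mathbb EF=1/d$. Taking $r=1/n$ and using (7),

$$\sum_T\theta_T\tilde F(T)^2\le d^{-2/(1+1/n)}+d^{-1}\,\mathbb EF^2\le d^{-2+2/n}+d^{-2}=5d^{-2}.$$

For two such functions $F$ and $G$, the Cauchy–Schwarz inequality gives

$$\mathbb E\,F(u)G(uz)=\sum_T\theta_T\tilde F(T)\tilde G(T)\le5d^{-2}. \tag{8}$$

Now fix a deterministic strategy $a(\cdot),b(\cdot)$. Write $\chi_t(v)=(-1)^{t\cdot v}$, and for $c\in V$ define

$$F_c(u)=\Pr_{t}\,[a(u\chi_t)+t=c],\qquad G_c(u)=\Pr_t\,[b(u\chi_t)+t=c],$$

with $t$ uniform in $V$. For uniform $u$, the pattern $u\chi_t$ is independent of $t$. Hence each $F_c$ and each $G_c$ has mean $1/d$.

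Since $s_1$ and $s_2$ are independent, the pass probability is

$$\sum_{c+c'\in K}\mathbb E\,F_c(u)G_{c'}(uz)\le d|K|\cdot5d^{-2}\le2^{-n+211\ell^2},$$

by (8) and (6). This proves part 3. ∎

## Appendix B: Arbitrary Pure States

The following lemma is a single-copy variant of entanglement concentration [22].

**Lemma 3.** *Suppose that for each $n\ge0$ there is a test on $\Phi_n$ with classical value at most $2^{-\gamma(n)}$, where $0\le\gamma(n)\le n$, and with quantum failure probability $\epsilon_n$ satisfying $n\epsilon_n\le9$. Then there are an experiment on $\psi$, a distribution $\mu$ and a random integer $\nu\ge0$ such that*

$$E-3L+2\le\mathbb E\nu\le E,\qquad I(\mu)\ge\mathbb E\gamma(\nu)-3L-21$$

*for every model. If the given tests have independent settings, then $\mu$ is a product distribution.*

**Proof.** *Blocks.* Order the weights as $c_1\ge c_2\ge\cdots$, and pad with zeros until their number is one less than a power of 2. Measurements on the padded spaces compress to measurements on the original supports.

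Let the $k$th *octave* be $\{i:2^k\le i<2^{k+1}\}$, with total weight $w_k$. Put $m_k=\lceil\log(k+1)\rceil$ and $n_k=k-m_k\ge0$. Split the octave into $2^{m_k}$ consecutive blocks of size $2^{n_k}$. Draw $k$ with probability $w_k$, and set $\nu=n_k$.

Since $c_i\le1/i$, we have $\mathbb E\nu\le\mathbb Ek\le E$. Next assign the number $2^{-k}/((k+1)(k+2))$ to each index in octave $k$. These numbers sum to at most 1, so the Gibbs and Jensen inequalities give

$$E\le\mathbb Ek+2\log(E+2).$$

Also $\mathbb Em_k\le1+\log(E+2)$. As $\log(E+2)=L-1$, the bounds on $\mathbb E\nu$ follow.

*Flatness.* For a block $B$ in octave $k$, write

$$n_B=n_k,\qquad c_B=\sum_{i\in B}c_i,\qquad c_B^-=\min_{i\in B}c_i,\qquad\delta_B=c_B-|B|c_B^-.$$

For $k\ge1$, monotonicity gives $2^{k-1}c_{2^k}\le w_{k-1}$. Telescoping over the blocks of octave $k$,

$$\sum_B\delta_B\le2^{n_k}c_{2^k}\le\frac{2w_{k-1}}{k+1}.$$

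Since $n_k\le k$, summing over all octaves gives

$$\sum_Bn_B\delta_B\le2. \tag{9}$$

*The test.* The referee draws the test on $\Phi_{n_B}$ for every block $B$, independently, and gives each party the resulting list of settings. Each party measures which block their system occupies. They then perform that block's measurement and report both results.

For $B$ in octave $k$, put

$$\kappa_B=m_k+\log\big((k+1)(k+2)\big),\qquad g_B=\max\big(0,\gamma(n_B)-\kappa_B\big).$$

The score is $g_B$ if both parties report $B$ and pass its test, and zero otherwise.

Fix a deterministic strategy and condition on the settings for all blocks other than $B$. This gives a strategy for the test of $B$. So the probability of reporting $B$ and passing is at most $2^{-\gamma(n_B)}$. Therefore

$$\mathbb E\,2^g\le1+\sum_B(2^{g_B}-1)2^{-\gamma(n_B)}\le1+\sum_B2^{-\kappa_B}\le2. \tag{10}$$

*The quantum score.* Both parties report $B$ with probability $c_B$. The component of $\psi$ in that block is $(|B|c_B^-)^{1/2}\,\Phi_{n_B}+\varphi_B$, where

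$$\|\varphi_B\|^2=\sum_{i\in B}\Big(\sqrt{c_i}-\sqrt{c_B^-}\Big)^2\le\delta_B.$$

The operator describing failure lies between $0$ and the identity. Hence the probability of reporting $B$ and failing is at most $2c_B\epsilon_{n_B}+2\delta_B$.

Using $g_B\le n_B$, the hypothesis on $\epsilon_n$, and (9),

$$\mathbb Eg\ge\sum_Bc_Bg_B-18-4\ge\mathbb E\gamma(\nu)-\sum_Bc_B\kappa_B-22.$$

Finally, Jensen's inequality gives $\sum_Bc_B\kappa_B\le1+3\log(E+2)=3L-2$. Lemma 2 and (10) complete the proof. ∎

**Proof of the lower bound in Theorem 2.** Take

$$\gamma(n)=\max\big(0,\ n-211\log^2(2n+4)\big).$$

Use the test of Theorem 1 when $\gamma(n)>0$, and a test which is always passed otherwise. The function $\log^2(2t+4)$ is increasing and concave for $t\ge0$, so $\mathbb E\gamma(\nu)\ge\mathbb E\nu-211L^2$. Lemma 3 gives

$$I(\mu)\ge E-211L^2-6L-19\ge E-220L^2,$$

since $L\ge2$. The limit in Theorem 2 follows because entanglement entropy is additive. ∎

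## Appendix C: Bit-String Models

**Proof of Theorem 3(a).** For any vector $\varphi$, the Cauchy–Schwarz inequality gives

$$|\langle\varphi|\psi\rangle|^2\le2^n\sum_ic_i|\langle\varphi|ii\rangle|^2.$$

Thus $|\psi\rangle\langle\psi|\le2^n\sigma$, with $\sigma$ as in Section 5. Hence $P\le2^nQ$ for the Bell-local table $Q$ of $\sigma$. This also proves the remark following Theorem 1.

Write $Q$ as a mixture of deterministic strategies. Replace its weights by finitely describable ones which sum to 1 and are each at least half the original. The resulting table $Q'$ satisfies $P\le2^{n+1}Q'$.

Choose $N$ so that $2^N$ times each new weight is an integer, and so is each $2^{N-n-1}P_{xy}(a,b)$. Assign the strings in $\{0,1\}^N$ to strategies in proportion to the new weights. This defines the local responses.

For each $(x,y,a,b)$, the number of strings producing $(a,b)$ at settings $(x,y)$ is

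$$2^NQ'_{xy}(a,b)\ge2^{N-n-1}P_{xy}(a,b).$$

Place exactly $2^{N-n-1}P_{xy}(a,b)$ of them in $\Lambda_{xy}$. Then $|\Lambda_{xy}|=2^{N-n-1}$, and the frequencies on $\Lambda_{xy}$ are exactly $P_{xy}$. ∎

**Proof of Theorem 3(b).** Let $f=\min_{x,y}\pi(\Lambda_{xy})$. Then $p(\lambda|x,y)\le\pi(\lambda)/f$, so the model passes with probability at most $2^{-n+211\ell^2}/f$. For $n\ge18$ it must pass with probability at least $1/2$. ∎

## Appendix D: Half the Entanglement Suffices

I use the recovery theorem of Sutter, Berta and Tomamichel [23], in the following form. For a state $\tau$ and a channel $\mathcal M$, there is a channel $\mathcal R$, depending only on $\tau$ and $\mathcal M$, such that

$$D\big(\mathcal N(\rho)\,\|\,\mathcal N\mathcal R\mathcal M(\rho)\big)\le D(\rho\|\tau)-D\big(\mathcal M(\rho)\,\|\,\mathcal M(\tau)\big) \tag{11}$$

for every state $\rho$ supported within the support of $\tau$, and every measurement $\mathcal N$.

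Let $\mu=\mu_A\times\mu_B$. Write $i(x,y)$ for the mutual information between the outcomes at settings $(x,y)$, and $\bar\imath$ for its $\mu$-average. Applying Lemma 1 to the product of the marginals of $P$ gives a model with $I(\mu)\le\bar\imath$.

For a second model, choose $y_0$ with

$$\sum_x\mu_A(x)\,i(x,y_0)\ge\bar\imath.$$

This is possible because $\mu$ is a product. Let $\tau$ be Bob's reduced state, and $\rho_{a|x}$ his state given Alice's setting and outcome. Let $\mathcal M_y$ denote his measurement at setting $y$, and take $\mathcal R$ for the pair $(\tau,\mathcal M_{y_0})$. Define

$$Q_{xy}(a,\cdot)=P(a|x)\;\mathcal M_y\mathcal R\mathcal M_{y_0}(\rho_{a|x}).$$

This table is Bell-local. Its hidden variable is the outcome $b_0$ of the measurement $y_0$. Given $b_0$, Alice samples from $P(a|x,y_0,b_0)$ and Bob samples from $\mathcal M_y\mathcal R(|b_0\rangle\langle b_0|)$.

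The states $\rho_{a|x}$ average to $\tau$, whose entropy is $E$. Therefore

$$\sum_aP(a|x)D(\rho_{a|x}\|\tau)\le E,\qquad\sum_aP(a|x)D\big(\mathcal M_{y_0}(\rho_{a|x})\,\|\,\mathcal M_{y_0}(\tau)\big)=i(x,y_0).$$

Averaging (11) over $a$, with $\mathcal N=\mathcal M_y$, gives $D(P_{xy}\|Q_{xy})\le E-i(x,y_0)$. By Lemma 1, the second model has $I(\mu)\le E-\bar\imath$. One of the two models therefore has $I(\mu)\le E/2$. ∎

## Appendix E: A Magic Square over a Finite Field

Let $n\ge10$, $m=\lfloor n/2\rfloor$ and $q=2^m$. Use $2m$ of the $n$ pairs, and index each party's standard basis by $\mathbb F_q^2$. Put $e(t)=(-1)^{\operatorname{Tr}t}$, where $\operatorname{Tr}$ is the trace to $\mathbb F_2$. Note that $e(t^2)=e(t)$.

The settings $x,y\in\mathbb F_q$ are uniform and independent. Alice and Bob measure in the real orthonormal bases

$$|x;a_1,a_2\rangle=\frac1q\sum_{u,v}e(x^2uv+a_1u+a_2v)\,|u,v\rangle,$$

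$$|y;b_1,b_2\rangle=\frac1{\sqrt q}\sum_ue(b_1u)\,|u,\ y^2u+b_2\rangle.$$

They pass if

$$a_1+a_2y^2+b_1+b_2x^2=xy. \tag{12}$$

Since $e(x^2y^2u^2)=e(xyu)$, the amplitude of a pair of outcomes is proportional to

$$\sum_ue\big((xy+a_1+a_2y^2+b_1+b_2x^2)\,u\big).$$

This vanishes unless (12) holds. Quantum theory therefore always passes.

Suppose a deterministic strategy passes on all nine pairs formed from distinct $x_1,x_2,x_3$ and distinct $y_1,y_2,y_3$. Put $\alpha_1=(x_2+x_3)^2$, and define $\alpha_2,\alpha_3$ cyclically. In characteristic two,

$$\sum_i\alpha_i=\sum_i\alpha_ix_i^2=0,\qquad\sum_i\alpha_ix_i=(x_1+x_2)(x_2+x_3)(x_3+x_1)\ne0.$$

Define $\beta_j$ from the $y_j$ in the same way. Multiply (12) at $(x_i,y_j)$ by $\alpha_i\beta_j$ and sum over $i,j$. Each of the four terms on the left sums to zero, while the right side does not. This is a contradiction.

Now count as in [24]. Let $k_y$ be the number of $x$ for which the strategy passes at $(x,y)$. Each triple of $x$'s is passed for at most two values of $y$, so

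$$\sum_y\binom{k_y}3\le2\binom q3.$$

Hence the mean of $\max(k_y-2,0)^3$ is at most $2q^2$. By convexity, the mean of $k_y$ is at most $2+(2q^2)^{1/3}$. The classical value is therefore at most

$$\frac2q+\Big(\frac2q\Big)^{1/3}\le2^{-(m-4)/3}\le2^{-(n-9)/6}.$$

Apply Lemma 3 with $\gamma(n)=\max(0,(n-9)/6)$, using a test which is always passed for $n\le9$. The resulting $\mu$ is a product, and every model satisfies

$$I(\mu)\ge\frac{E-3L-7}6-3L-21\ge\frac E6-15L,$$

since $L\ge2$. This completes the proof of Theorem 4. ∎
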